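\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sh}{\hat{\Sigma}}
\newcommand{\lk}{\lambda^k_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\SDP}{\operatorname{\mathsf{SDP}}}
\newcommand{\tr}{\operatorname{\mathbf{Tr}}}

\title{Optimal detection of sparse principal components,\\ one direction at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the minimax detection theorem of Berthet and Rigollet for sparse principal components. Both the upper and the lower bound are derived from the law of the empirical variance in a single direction. The proof uses no net, no Gaussian comparison or concentration theorem and no matrix integral, and it slightly improves the original constants. A few more lines remove the logarithmic gap between the two bounds, which recovers a theorem of Cai, Ma and Wu.

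\medskip\noindent
\emph{Key words and phrases.} High-dimensional detection, sparse principal component analysis, spiked covariance model, minimax lower bounds.
\end{abstract}

\section{Introduction}

Principal component analysis in high dimension becomes feasible when the leading direction involves few variables [\citet{JL09}]. The standard model for this situation is the spiked covariance matrix $I_p+\theta vv^\top$ of \citet{J01}, with a unit vector $v$ that has at most $k$ nonzero coordinates. How large must $\theta$ be before $n$ Gaussian observations reveal the spike? The main result of \citet{BR13a}, formed by their Theorems 4.1 and 5.1, answers this question for finite samples. The $k$-sparse eigenvalue of the empirical covariance matrix detects the spike at a level of order $\sqrt{k\log(ep/k)/n}$, and every test fails below $\sqrt{k\log(1+Cp/k^2)/n}\wedge 2^{-1/2}$.

The difficulty in the upper bound is to control all sparse directions at once under the null hypothesis. We know of three earlier routes. The one taken by \citet{BR13a} constructs a net on each sparse sphere, bounds its size, transfers the maximum to the net and applies a union bound; see also \citet{V12}. A second quotes the singular value inequality of \citet{DS01}, which itself rests on Gaussian comparison and concentration. A third uses the variational formula for relative entropy [\citet{Z24}]. The lower bound is obtained by the second moment method [\citet{IS03}]. In \citet{BR13a} it calls on determinant and inversion formulas, the spectrum of a rank-two matrix, negative association and a general minimax inequality. \citet{CMW15} closed the gap between the two logarithms through a separate study of a random walk stopped at a hypergeometric time.

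Our proof only ever looks at the data along one direction, where the empirical variance is a multiple of a $\chi^2_n$ variable. For the upper bound we draw this direction at random. It sees half of the largest sparse deviation with probability at least $2\cdot3^{-k}/\binom pk$, because a ball of radius $3$ contains two suitable balls of radius $1$. Conditioning in the two possible orders then finishes the argument. For the lower bound, the likelihood ratio of one spike depends on the data only through the variance along that spike. Its mean under another spike is therefore a value of the $\chi^2_n$ Laplace transform, and what remains is a binomial expansion. Nothing is assumed beyond Markov's inequality, the Cauchy--Schwarz inequality, Fubini's theorem and the spectral theorem.

Several of these ideas have a history. Estimating a maximum from a random point appears in \citet{D83} and \citet{B02}, and \citet{H13} describes averaging over a small ball as a general substitute for nets. The closest use for covariance matrices is Proposition 1 of \citet{Z24}, which combines uniform measures on balls with the entropy formula. Our lower bound keeps the second moment framework, and its Cauchy--Schwarz step is the inequality between the two error probabilities recorded by \citet{PWBM18}. What we contribute is the reduction of the whole theorem to one scalar identity with no loss in the constants, and a brief derivation of the bound of \citet{CMW15}.

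Section~\ref{SECpb} fixes the problem. Sections~\ref{SECup} and~\ref{SEClow} prove the main result, and Section~\ref{SECgap} removes the gap. Section~\ref{SECsdp} treats the semidefinite test for completeness. The two scalar tail bounds are proved in the Appendix. We do not revisit the weakened assumptions or the planted clique reduction of \citet{BR13a}.

\medskip
\textsc{Notation.} For $1\le k\le p$, let $\cB_0(k)$ be the set of unit vectors of $\R^p$ with at most $k$ nonzero coordinates. For $S\subset\{1,\dots,p\}$, we write $\R^S$ for the space of vectors supported in $S$, and $A_S$ for the corresponding principal submatrix of $A$. The norms $|\cdot|_1$ and $|\cdot|_\infty$ are entrywise. For a symmetric matrix $A$, set
\[
\lk(A)=\max_{u\in\cB_0(k)}u^\top Au,\qquad \|A\|_{(k)}=\max_{u\in\cB_0(k)}|u^\top Au|.
\]
The symbols $\wedge$ and $\vee$ stand for minimum and maximum.

\section{The testing problem}\label{SECpb}

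We observe independent vectors $X_1,\dots,X_n\sim\cN(0,\Sigma)$ in $\R^p$ and, for a given $\theta>0$, consider
\[
H_0:\ \Sigma=I_p,\qquad\qquad H_1:\ \Sigma=I_p+\theta vv^\top\ \text{ for some } v\in\cB_0(k).
\]
The corresponding laws of the whole sample are $\Pro_0$ and $\Pro_v$, with expectations $\E_0$ and $\E_v$. A test is a measurable function $\psi$ of the sample with values in $\{0,1\}$. Its risk is
\[
r(\psi)=\Pro_0(\psi=1)\vee\sup_{v\in\cB_0(k)}\Pro_v(\psi=0),
\]
and it \emph{discriminates} with probability $1-\delta$ if $r(\psi)\le\delta$.

Let $\Sh=n^{-1}\sum_iX_iX_i^\top$ and let $Q\sim\chi^2_n/n$. For a fixed unit vector $u$, the variables $u^\top X_i$ are i.i.d.\ $\cN(0,u^\top\Sigma u)$. Hence
\begin{equation}\label{EQone}
u^\top\Sh u\overset{d}{=}(u^\top\Sigma u)\,Q,\qquad\text{where}\quad \E e^{nsQ/2}=(1-s)^{-n/2}\ \text{ for } s<1.
\end{equation}
All our bounds come from \eqref{EQone}. Put $\eps(t)=2\sqrt{t/n}+2t/n$. Markov's inequality gives, for $t>0$ (Lemma~\ref{LEMtail}),
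\begin{equation}\label{EQtail}
\Pro\big(Q\ge1+\eps(t)\big)\le e^{-t},\qquad \Pro\big(Q\le1-2\sqrt{t/n}\big)\le e^{-t}.
\end{equation}
In particular, for each fixed unit vector $u$,
\begin{equation}\label{EQtwo}
\Pro_0\big(|u^\top(\Sh-I_p)u|>\eps(t)\big)\le2e^{-t}.
\end{equation}

\section{Detection with the sparse eigenvalue}\label{SECup}

\subsection{Deviation bounds from a random direction}

Choose a set $S$ uniformly among the $k$-subsets of $\{1,\dots,p\}$, then a point $Y$ uniformly in the ball of radius $3$ centered at the origin of $\R^S$. Set $U=Y/|Y|_2\in\cB_0(k)$.

\begin{lem}\label{LEMprobe}
Every symmetric $p\times p$ matrix $A$ satisfies
\[
\Pro\Big(|U^\top AU|\ge\tfrac12\|A\|_{(k)}\Big)\ge 2\cdot3^{-k}\binom pk^{-1}.
\]
\end{lem}

\begin{proof}
Let $m=\|A\|_{(k)}$ be attained at a unit vector $w\in\R^T$, where $|T|=k$. Then $w$ is an eigenvector of $A_T$, and all eigenvalues of $A_T$ lie in $[-m,m]$. So a unit vector $u\in\R^T$ at angle $\phi\le\pi/6$ from the line through $w$ satisfies
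\[
|u^\top Au|\ge m\cos^2\phi-m\sin^2\phi\ge m/2.
\]
In $\R^T$, every point of the two unit balls centered at $\pm2w$ is within angle $\arcsin(1/2)=\pi/6$ of this line. These balls are disjoint and lie in the ball of radius $3$. Given $S=T$, they therefore contain $Y$ with probability $2\cdot3^{-k}$.
\end{proof}

\begin{prop}\label{PROPnull}
For every $t>0$,
\[
\Pro_0\big(\lk(\Sh)>1+2\eps(t)\big)\le3^k\binom pk e^{-t}.
\]
\end{prop}

\begin{proof}
Let $A=\Sh-I_p$ and draw $U$ independently of the sample. Then, under $H_0$,
\[
2\cdot3^{-k}\binom pk^{-1}\Pro_0\big(\|A\|_{(k)}>2\eps(t)\big)\le\Pro\big(|U^\top AU|>\eps(t)\big)\le2e^{-t}.
\]
The first inequality is Lemma~\ref{LEMprobe}, conditionally on the sample. The second is \eqref{EQtwo}, conditionally on $U$. Finally, $\lk(\Sh)\le1+\|A\|_{(k)}$.
\end{proof}

\subsection{Testing with $\lk$}

For $\delta\in(0,1)$, define
\[
t=k\log(9ep/k)+\log(1/\delta),\qquad a=\sqrt{\log(1/\delta)/n},
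\]
\[
\tau_0=1+2\eps(t),\qquad \tau_1=(1+\theta)(1-2a),\qquad \bar\theta=2\eps(t)+4a.
\]
These are exactly the thresholds and the detection level in Theorem 4.1 of \citet{BR13a}.

\begin{theorem}\label{THup}
Suppose that $\bar\theta\le1$ and $\theta>\bar\theta$. Then $\tau_0<\tau_1$, and for every $\tau\in[\tau_0,\tau_1]$ the test $\bone\{\lk(\Sh)>\tau\}$ discriminates with probability $1-\delta$. The same is true with $3$ in place of $9$ in the definition of $t$.
\end{theorem}

\begin{proof}
Since $a\le1/4$ and $\bar\theta\le1$, we have $\tau_1>(1+\bar\theta)(1-2a)\ge1+\bar\theta-4a=\tau_0$. By Proposition~\ref{PROPnull} and $\binom pk\le(ep/k)^k$, the type I error is at most $(3ep/k)^ke^{-t}\le\delta$. Under $\Pro_v$, we have $\lk(\Sh)\ge v^\top\Sh v\overset{d}{=}(1+\theta)Q$. By \eqref{EQtail}, the type II error is at most $\Pro(Q\le1-2a)\le\delta$.
\end{proof}

The proof also covers the wider hypotheses $\lk(\Sigma)\le1$ against $\lk(\Sigma)\ge1+\theta$. Under the null, take $A=\Sh-\Sigma$ in Proposition~\ref{PROPnull}. Under the alternative, take for $v$ a vector that attains $\lk(\Sigma)$.

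\section{Minimax lower bounds}\label{SEClow}

For $\nu\in(0,1/2)$, define
\begin{equation}\label{EQC}
C_\nu=\log\frac{1+12\nu^2}{1-4\nu^2}>0.
\end{equation}

\subsection{The bound of Berthet and Rigollet}

\begin{theorem}\label{THlow}
If
\[
\theta\le\sqrt{\frac{k\log(1+C_\nu p/k^2)}{n}}\wedge\frac1{\sqrt2},
\]
then every test $\psi$ has risk $r(\psi)\ge\frac12-\nu$.
\end{theorem}

The proof reduces the problem to the overlap of two random spikes.

\begin{lem}\label{LEMoverlap}
Let $u,v$ be i.i.d.\ random vectors taking finitely many values in $\cB_0(k)$. If $\theta^2\le1/2$ and $\E\exp\big(n\theta^2(u^\top v)^2\big)\le e^{C_\nu}$, then every test $\psi$ has risk $r(\psi)\ge\frac12-\nu$.
\end{lem}

\begin{proof}
First fix $u$ and $v$, and let $\rho=u^\top v$. Passing from $\Pro_0$ to $\Pro_v$ only changes the variance of the coordinate along $v$, from $1$ to $1+\theta$. Thus
\[
L_v:=\frac{\mathrm d\Pro_v}{\mathrm d\Pro_0}=(1+\theta)^{-n/2}\exp\Big(\frac n2\,\frac{\theta}{1+\theta}\,v^\top\Sh v\Big).
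\]
Under $\Pro_u$, the variance along $v$ is $1+\theta\rho^2$. So \eqref{EQone} gives
\[
\E_0[L_uL_v]=\E_u[L_v]=\big(1+\theta-\theta(1+\theta\rho^2)\big)^{-n/2}=(1-\theta^2\rho^2)^{-n/2}\le e^{n\theta^2\rho^2},
\]
where we used $1-x\ge e^{-2x}$ on $[0,1/2]$. Let $L$ be the average of $L_v$ over the random vector $v$. Then $\E_0L=1$, and averaging the last display yields $\E_0L^2\le e^{C_\nu}$.

Suppose that $r(\psi)<\frac12-\nu$. Then $\E_0\psi<\frac12-\nu$, while $\E_0[L\psi]>\frac12+\nu$ because it is an average of the powers $\Pro_v(\psi=1)$. By the Cauchy--Schwarz inequality,
\[
4\nu^2<\operatorname{Cov}_0(L,\psi)^2\le\operatorname{Var}_0(L)\operatorname{Var}_0(\psi)\le(e^{C_\nu}-1)\big(\tfrac14-\nu^2\big)=4\nu^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THlow}]
Let $S,T$ be independent uniform $k$-subsets of $\{1,\dots,p\}$, and let $R=|S\cap T|$. A fixed set $J$ lies in $S$ with probability at most $(k/p)^{|J|}$. For $z\ge1$, expanding $z^R=\prod_{j\in T}\big(1+(z-1)\bone\{j\in S\}\big)$ conditionally on $T$ therefore gives the classical estimate
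\begin{equation}\label{EQhyp}
\E[z^R\mid T]=\sum_{J\subset T}(z-1)^{|J|}\,\Pro(J\subset S)\le\Big(1+(z-1)\frac kp\Big)^k.
\end{equation}
Let $u$ and $v$ be the indicator vectors of $S$ and $T$, divided by $\sqrt k$. Then $(u^\top v)^2=R^2/k^2\le R/k$. By assumption, $z=e^{n\theta^2/k}\le1+C_\nu p/k^2$, so
\[
\E\exp\big(n\theta^2(u^\top v)^2\big)\le\E z^R\le(1+C_\nu/k)^k\le e^{C_\nu}.
\]
Lemma~\ref{LEMoverlap} applies.
\end{proof}

Theorem~\ref{THlow} contains Theorem 5.1 of \citet{BR13a}. The constant printed there is $\log[(1+8\nu^2)\wedge\log(e/(2-4\nu))]$. This is negative for $\nu<1/4$, and a maximum seems to be intended. Our constant is at least as large under either reading, since $e^{C_\nu}\ge1+8\nu^2$ and
\[
\log\frac e{2-4\nu}\le\frac1{2-4\nu}=\frac{1/2+\nu}{1-4\nu^2}\le e^{C_\nu}.
\]
The proof of the main result is now complete.

\subsection{Removing the logarithmic gap}\label{SECgap}

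The next statement is, apart from its explicit constant, Proposition 2 of \citet{CMW15}. As they do, we give the spike random signs. We then show that the overlap is sub-Gaussian, a strategy used for other priors by \citet{PWBM18}. The logarithmic variance factor below is of the type found by \citet{KS98}; see \citet{AMA25} for three-point laws.

\begin{theorem}\label{THgap}
Let $c_\nu=(1-e^{-2C_\nu})/2$. If
\[
\theta\le\sqrt{\frac{c_\nu k\log(ep/k)}{n}}\wedge\frac1{\sqrt2},
\]
then every test $\psi$ has risk $r(\psi)\ge\frac12-\nu$.
\end{theorem}

\begin{proof}
Put $y=\log(p/k)\ge0$ and $\ell=1+y$. For $j\ge1$, we have $\ell^j=\sum_{i\le j}\binom jiy^i\le j!\,e^y=j!\,p/k$ and $(2j)!\ge2^j(j!)^2$. Hence, for all real $s$,
\[
1+\frac kp(\cosh s-1)=1+\sum_{j\ge1}\frac kp\,\frac{s^{2j}}{(2j)!}\le1+\sum_{j\ge1}\frac{s^{2j}}{(2\ell)^j\,j!}=e^{s^2/(2\ell)}.
\]
Multiply the coordinates of the vectors $u,v$ of the previous proof by independent uniform signs. Given $S$ and $T$, the variable $W=k\,u^\top v$ is a sum of $R$ independent signs. By \eqref{EQhyp},
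\[
\E e^{sW}=\E(\cosh s)^R\le e^{ks^2/(2\ell)}.
\]
For an independent $g\sim\cN(0,1)$, the identity $e^{x^2/2}=\E e^{gx}$ now gives
\[
\E e^{n\theta^2W^2/k^2}=\E e^{\sqrt{2n}\,\theta gW/k}\le\E e^{n\theta^2g^2/(k\ell)}\le(1-2c_\nu)^{-1/2}=e^{C_\nu},
\]
and Lemma~\ref{LEMoverlap} applies.
\end{proof}

For fixed $\delta<1/2$ and whenever $\bar\theta\le1$, Theorems~\ref{THup} and~\ref{THgap} identify the optimal detection level as $\sqrt{k\log(ep/k)/n}$, up to constants depending on $\delta$, for all $1\le k\le p$.

\section{An efficient test}\label{SECsdp}

The relaxation of \citet{dAEJL07} is
\[
\SDP_k(A)=\max\{\tr(AZ):\ Z\succeq0,\ \tr(Z)=1,\ |Z|_1\le k\}.
\]
Its guarantee, Theorem 6.1 of \citet{BR13a}, also follows from \eqref{EQtwo}. The argument is the standard use of H\"older's inequality and needs no semidefinite duality. With $a$ and $\tau_1$ as before, define
\[
\eta=\eps\big(\log(4p^2/\delta)\big),\qquad\tilde\tau_0=1+k\eta+\eps\big(\log(2p/\delta)\big),\qquad\tilde\theta=\tilde\tau_0-1+4a.
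\]

\begin{theorem}
Suppose that $\tilde\theta\le1$ and $\theta>\tilde\theta$. Then $\tilde\tau_0<\tau_1$, and for every $\tau\in[\tilde\tau_0,\tau_1]$ the test $\bone\{\SDP_k(\Sh)>\tau\}$ discriminates with probability $1-\delta$.
\end{theorem}

\begin{proof}
Let $A=\Sh-I_p$ and let $e_1,\dots,e_p$ be the canonical basis. Apply \eqref{EQtwo} to the $p^2$ unit vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, $i<j$. With $\Pro_0$-probability at least $1-\delta/2$, all of them satisfy $|u^\top Au|\le\eta$. Each entry of $A$ is one of the values $u^\top Au$ or half the difference of two of them, so $|A|_\infty\le\eta$. On this event, every feasible $Z$ satisfies $\tr(\Sh Z)=1+\tr(AZ)\le1+k\eta\le\tilde\tau_0$.

Under $\Pro_v$, the matrix $Z=vv^\top$ is feasible because $|v|_1^2\le k$. Thus $\SDP_k(\Sh)\ge v^\top\Sh v$. The bound on the type II error and the inequality $\tilde\tau_0<\tau_1$ follow as in Theorem~\ref{THup}.
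\end{proof}

\appendix
\section{Appendix: The scalar tail bounds}

The inequalities \eqref{EQtail} are a case of Lemma 1 of \citet{LM00}. We include the usual proof.

\begin{lem}\label{LEMtail}
If $Q\sim\chi^2_n/n$, then \eqref{EQtail} holds for all $t>0$.
\end{lem}

\begin{proof}
For $x>0$ and $s=1-1/x$, Markov's inequality and \eqref{EQone} give
\[
\Pro(sQ\ge sx)\le e^{-nsx/2}(1-s)^{-n/2}=(xe^{1-x})^{n/2}.
\]
The event on the left is $\{Q\ge x\}$ if $x>1$ and $\{Q\le x\}$ if $x<1$. Let $b=\sqrt{t/n}$. For the upper tail take $x=1+2b+2b^2\le e^{2b}$. For the lower tail, which is trivial if $b\ge1/2$, take $x=1-2b\le e^{-2b-2b^2}$. In both cases $xe^{1-x}\le e^{-2b^2}$, so the bound is at most $e^{-t}$.
\end{proof}

\end{document}
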